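\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcounter{sscounter}[section]
\renewcommand{\thesscounter}{\thesection.\arabic{sscounter}}
\newcommand{\ssnnl}[1]{\par\bigskip\noindent\refstepcounter{sscounter}\textbf{\thesscounter. #1}}
\newcommand{\proof}{\par\smallskip\noindent\textbf{Proof. }}
\newcommand{\qed}{{\hfill$\blacksquare$}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\varpi}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Secondary Polytopes in any Rank,\\ Cubical Tilings and Hypergeometric Systems.}
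\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a rank $2$ lattice $\LL\subset\ZZ^N$ equipped with a perfect tiling, Stienstra showed that the determinant of the bi-adjacency matrix has the secondary polygon as its Newton polygon, whatever the non-zero weights. This paper removes the restriction on the rank and the assumption of perfectness. The matrix becomes a complex, whose determinant is shown to be a polynomial with the secondary polytope as Newton polytope, again for all weights. The critical weight yields the principal $\cA$-determinant in every rank. In rank $2$ we prove that Stienstra's search for a perfect tiling succeeds whenever no two Gale vectors are parallel, and that it can fail otherwise. Finally, every non-resonant GKZ system in two variables is written as an explicit first order system with the critical bi-adjacency matrix as leading coefficient.
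\end{abstract}

\section{Introduction}

Gelfand, Kapranov and Zelevinsky \cite{gkz1,gkz2} attach three objects to a lattice $\LL\subset\ZZ^N$ of rank $r$: the \emph{secondary polytope} $\Sigma(\LL)$, the \emph{principal $\cA$-determinant} $E_\cA$ and a \emph{hypergeometric system} in $r$ variables. For $r=2$ Stienstra \cite{S1} connected these with dimer models. He considers $\LL$-periodic surfaces in $\RR^N$ made of unit squares, and calls such a surface \emph{perfect} if the sum of the coordinates takes only three values on its vertices. The diagonals from lowest to highest vertices then form a bipartite graph. A weight $\wt(\mu)$ for each square $\mu$ gives the \emph{bi-adjacency matrix}
\begin{equation}\label{eq:matrix}
K^\wt_{w,t}(u)\,=\,\sum_{\mu\textrm{ from }w\textrm{ to }t}\wt(\mu)\prod_{i\in I(\mu)}u_i\,,
\end{equation}
where $I(\mu)$ lists the directions of the sides of $\mu$. Theorem 9.3 of \cite{S1} states that for non-zero weights the Newton polygon of $\det K^\wt$ is $\Sigma(\LL)$, the vertices coming from perfect matchings $P_C$ attached to the cones $C$ of the secondary fan. Conjecture 10.5 of \cite{S1}, proved in \cite{S2}, states that a particular \emph{critical weight} gives $E_\cA$. Gulotta \cite{G} extended Theorem 9.3 to properly ordered dimer models on the $2$-torus and constructed models for all polygons. Treumann, Williams and Zaslow \cite{TWZ} interpreted such matrices through constructible sheaves on the $2$-torus and raised the prospect of an extension to higher dimensions.

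The present paper treats every rank and needs no perfect surface. Section \ref{sec:tilings} discusses periodic tilings by unit $r$-cubes. De Bruijn's construction provides such a tiling for every $\LL$. Section \ref{sec:complex} defines weights on a tiling and the \emph{bi-adjacency complex} $\KK^\wt$. Weights exist on every tiling. On a perfect tiling they include all systems of non-zero numbers $\wt(\mu)$, and for these $\det\KK^\wt=\pm\det K^\wt$.

The determinant of a complex is a priori only a rational function. Our main result, Theorem \ref{thm:main}, says that \emph{for every $\LL$, every de Bruijn tiling and every weight (of multiplicity one), $\det\KK^\wt$ is a polynomial with}
$$
\mathsf{Newton}(\det\KK^\wt)\,=\,\Sigma(\LL)\,,
$$
\emph{and the coefficient at the vertex for $C$ is $\pm\prod_{\mu\in P_C}\wt(\mu)$.} The theorem holds for a larger class of tilings, which we call monotone. In rank $2$ all tilings are monotone, so Theorem 9.3 of \cite{S1} is a special case. Section \ref{sec:critical} shows that the critical weight gives $E_\cA$, for every tiling in every rank.

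The last two sections deal with problems left open in \cite{S1}. The first is whether the algorithm of that paper always finds a perfect surface. Theorem \ref{thm:algorithm} shows that it does if no two Gale vectors are parallel, and gives a quiver for which it never does. The second, from question Q1 of \cite{S1}, concerns two coincidences: the size of $K^\crit$ is the rank of the hypergeometric system, and its determinant describes the singularities. Theorem \ref{thm:pfaff} explains both. Every non-resonant GKZ system in two variables is equivalent to
$$
K^\crit(u^{-1})\;u_j\frac{\partial\Phi}{\partial u_j}\;=\;K^{\wt_j}(u^{-1})\;\Phi\qquad(j=1,\ldots,N)
$$
with explicit weights $\wt_j$ on the same graph. In every rank the critical weights also give a duality pairing between GKZ systems (Theorem \ref{thm:pairing}).

Several ideas are borrowed. Our weights are a combinatorial version, in dimension $r$, of the sheaves used in \cite{TWZ}. The decomposition into blocks in Section \ref{sec:main} is in the spirit of Forman's discrete Morse theory \cite{Fm}. The resolution in Section \ref{sec:critical} is cellular in the sense of Bayer and Sturmfels \cite{BS}. For de Bruijn tilings it is a close relative of those in \cite{HHL,BCSY}, and the passage from a resolution to a Chow form is Cayley's method \cite{gkz2}. Borisov and Han \cite{BH} found a pairing of the shape in Theorem \ref{thm:pairing} for better-behaved GKZ systems with parameter $0$.

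Three things are not done here. For $r\geq3$ we do not claim Theorem \ref{thm:main} for tilings which are not monotone, and we give no square first order system. For $r=2$ we do not classify the lattices with parallel Gale vectors on which the algorithm succeeds.

\section{From subgroups of $\ZZ^N$ to tilings.}\label{sec:tilings}

\ssnnl{Notation.}\label{notation}
Let $\LL\subset\ZZ^N$ be a subgroup of rank $r\geq1$ which is perpendicular to $\one=(1,\ldots,1)$ and lies in no coordinate hyperplane. Let $B$ be an $r\times N$-matrix whose rows are a basis of $\LL$. Its columns $\vb_1,\ldots,\vb_N$ are the \emph{Gale vectors}. Let $\pi:\RR^N\to\RR^r$ send the standard basis vector $\ve_i$ to $\vb_i$. We view $\RR^r$ as the dual of $\LL_\RR$, so that $\xi(\ell)=\omega\cdot\ell$ if $\xi=\pi(\omega)$. For $I\subset\{1,\ldots,N\}$, with complement $I^c$, put $\ve_I=\sum_{i\in I}\ve_i$ and $u^I=\prod_{i\in I}u_i$. The \emph{height} of $t\in\ZZ^N$ is $|t|=t_1+\ldots+t_N$.

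We call $I$ a \emph{basis} if $(\vb_i)_{i\in I}$ is a basis of $\RR^r$, and then put $d_I=|\det B_I|$. We call $\xi\in\RR^r$ \emph{generic} if it is not in the span of $r-1$ Gale vectors.

\ssnnl{Definition.}
For generic $\xi$ the set of bases $I$ with $\xi\in\sum_{i\in I}\RR_{>0}\vb_i$ depends only on the maximal cone $C$ of the secondary fan which contains $\xi$. Denote this set by $L_C$. The \emph{secondary polytope} $\Sigma(\LL)$ is the convex hull of the points
$$
\psi_C\,=\,\sum_{I\in L_C}d_I\,\ve_I\,.
$$
The number $\vol=\sum_{I\in L_C}d_I$ does not depend on $C$. For $r=2$ these are the definitions of \cite{S1}. If $\ZZ^N/\LL$ is torsion free, the secondary polytope of \cite{gkz2} is $\vol\cdot\one-\Sigma(\LL)$.

\ssnnl{Definition.}
A \emph{tiling} is an $\LL$-invariant union $\cS\subset\RR^N$ of $r$-dimensional unit cubes with vertices in $\ZZ^N$, which $\pi$ maps homeomorphically onto $\RR^r$. These cubes are the \emph{tiles} and their faces are the \emph{cells}. The cell $(t,J)=t-\sum_{j\in J}[0,1]\ve_j$ has \emph{type} $J$, \emph{top} $t$ and \emph{bottom} $t-\ve_J$. For $j\in J$ it has an \emph{upper facet} $(t,J\setminus j)$ and a \emph{lower facet} $(t-\ve_j,J\setminus j)$. There are finitely many cells modulo $\LL$. We write $P_C$ for the set of tiles modulo $\LL$ whose type is in $L_C$.

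The tiling is \emph{perfect} if the bottoms of all tiles have the same height. The bottoms are then called \emph{white} and the tops \emph{black}.

\ssnnl{De Bruijn tilings.}\label{debruijn}
(cf. \cite{dB}.) Take $\lambda\in\RR^N$ such that for every $x\in\LL_\RR$ the Gale vectors indexed by $J(x)=\{i\,|\,x_i+\lambda_i\in\ZZ\}$ are independent. Almost every $\lambda$ will do. The cells $(\lfloor x+\lambda\rfloor,J(x))$ form a tiling. Indeed, their images under $\pi$ are the subdifferentials of the function $\sum_i\int_0^{x_i+\lambda_i}\lfloor s\rfloor\,ds$ on $\LL_\RR$. This function is convex, piecewise linear and of quadratic growth. So its subdifferentials form a subdivision of $\RR^r$, dual to the grid of hyperplanes $x_i+\lambda_i\in\ZZ$.

\medskip
The remaining results of this section do not use $\LL\perp\one$.

\ssnnl{Lemma.}\label{slices}
\textit{Let $\cS$ be a tiling.
\begin{enumerate}
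\item Let $z\in\cS$ move so that $\pi(z)$ has constant velocity $\vb_i$. On each linear piece of this motion either $z$ has velocity $\ve_i$, or $z_i$ is a constant integer. Moreover $z_i$ takes all real values.
\item For a basis $I$ and $p\in\ZZ^I$ there is exactly one tile $(t,I)$ with $t_i=p_i$ for all $i\in I$. Hence there are $d_I$ tiles of type $I$ modulo $\LL$.
\item For $p\in\ZZ^N$ the set $\cS\cap\{z\leq p\}$ is empty or acyclic.
\end{enumerate}}

\proof
If $z_i\notin\ZZ$, then $z$ lies inside a cell whose type contains $i$, so it moves with velocity $\ve_i$. The tiling stays at bounded distance from $\LL_\RR$. The average velocity of $z$ is therefore the orthogonal projection of $\ve_i$ on $\LL_\RR$, which has positive $i$-th coordinate. This proves 1.

It follows that for $h\notin\ZZ$ the slice $\cS\cap\{z_i=h\}$ maps homeomorphically onto $\RR^r/\RR\vb_i$. The slice is a union of unit $(r-1)$-cubes at bounded distance from $\LL_\RR\cap\{z_i=0\}$, so the argument can be repeated for it. Thus, for non-integers $h_j$, the set $\cS\cap\{z_j=h_j,\ j\in J\}$ is homeomorphic to $\RR^{r-|J|}$ if the $\vb_j$ $(j\in J)$ are independent. Otherwise it is clearly empty. Taking $J=I$ gives 2.

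Next, a set $X=\cS\cap\{z_j=h_j,\ j\in J\}\cap\{z_j\leq h_j,\ j\in J'\}$ is empty or acyclic, by induction on $|J'|$. Indeed, let $X'$ arise from $X$ by reversing one inequality. The induction hypothesis applies to $X\cup X'$ and $X\cap X'$, and the Mayer--Vietoris sequence gives the claim. Finally, $\cS\cap\{z\leq p+\frac12\one\}$ deformation retracts onto $\cS\cap\{z\leq p\}$.
\qed

\ssnnl{Definition.}
Let $\xi$ be generic. Write $\mu\to\mu'$ if the tiles $\mu,\mu'$ share a facet across which $\xi$ points from $\pi(\mu)$ into $\pi(\mu')$. The tiling is \emph{monotone} if, for every generic $\xi$, each chain $\mu_0\to\ldots\to\mu_k=\mu_0+\ell$ with $k\geq1$ and $\ell\in\LL$ has $\xi(\ell)>0$.

\ssnnl{Proposition.}\label{monotone}
\textit{De Bruijn tilings are monotone. For $r=2$ all tilings are monotone.}

\proof
A tile $\mu=(t,I)$ of a de Bruijn tiling corresponds to a vertex $x(\mu)$ of the grid. Write $\xi=\sum_{i\in I}\xi_i\vb_i$. Let $\mu\to\mu'$ cross a facet of type $I\setminus i$. This is the upper facet if $\xi_i>0$ and the lower one if $\xi_i<0$. So the $i$-th coordinate of $x(\mu')-x(\mu)$ has the sign of $\xi_i$, while its coordinates in $I\setminus i$ vanish. Hence $\xi(x(\mu'))>\xi(x(\mu))$, which proves the first claim.

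Let $r=2$. Among the vectors $\pm\vb_k$ let $\alpha\vb_i$ and $\beta\vb_j$ $(\alpha,\beta=\pm1)$ be closest in angle to $\xi$ on either side. Then $\xi=\pi(\omega)$ for some $\omega=p\alpha\ve_i+q\beta\ve_j$ with $p,q>0$. In a step across an edge of type $k$, the centre of the tile moves by a sum of vectors $\pm\frac12\ve_l$ for which $\pm\vb_l$ and $\xi$ lie on the same side of $\RR\vb_k$. No line $\RR\vb_k$ separates $\xi$ from $\alpha\vb_i$ or $\beta\vb_j$. Therefore $\alpha z_i$, $\beta z_j$ and $\omega\cdot z$, evaluated at centres, do not decrease along a chain. Thus $\xi(\ell)\geq0$, with equality only for $\ell=0$.

If $\ell=0$ we have a cycle of convex polygons with disjoint interiors, each preceding the next on some line parallel to $\xi$ through both interiors. This is impossible, as is well known. Two convex polygons can not precede each other. In a longer cycle take the polygon whose projection along $\xi$ ends first. A line near that end meets it and both its neighbours, so it can be omitted from the cycle.
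\qed

\section{Weights and the bi-adjacency complex.}\label{sec:complex}

\ssnnl{}\label{dets}
A finite exact complex of vector spaces with bases, with differential $d$ of degree $-1$, has a determinant (\cite{gkz2} Appendix A). We consider it up to sign. It is normalized to be the usual determinant for a complex in degrees $1$ and $0$. We use the following standard properties.
\begin{enumerate}
\item It is multiplicative for filtrations compatible with the bases. It is $\pm1$ if the complex is defined and exact over $\ZZ$.
\item For a graded automorphism $g$ one has $\det(gdg^{-1})=\det(d)\prod_k\det(g_k)^{(-1)^k}$.
\item For a generically exact complex with polynomial entries it is a rational function, which is regular and non-zero wherever the complex is exact.
\item This function is regular at every point where the homology is confined to degrees $0$ and $1$. For, over the local ring of such a point, the complex is the sum of a contractible complex and a complex in degrees $1$ and $0$.
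\end{enumerate}

\ssnnl{Construction.}\label{construction}
Let $\cS$ be a tiling. Suppose given, $\LL$-periodically, a finite dimensional $\ZZ$-graded vector space $V_t$ with a basis for every vertex $t$, and a linear map
$$
\wt_{t,H}:\,V_t\longrightarrow V_{t-\ve_H}\qquad\textrm{of degree }|H|-1
$$
for every cell $(t,H)$. Let $\varepsilon_J$ be the standard basis of $\bigwedge\CC^N$ and $\iota_j$ the contraction operators. Let $\iota_H$ be the product of the $\iota_j$ $(j\in H)$, ordered so that $\iota_H\varepsilon_H=1$. Attach to the cell $(t,J)$ the space $V_t\otimes\varepsilon_J$, with $\varepsilon_J$ in degree $|J|$. For $v\in V_t$ of degree $n$ put
\begin{eqnarray*}
\delta(v\otimes\varepsilon_J)&=&(-1)^n\sum_{j\in J}v\otimes\iota_j\varepsilon_J\,,\\
W(v\otimes\varepsilon_J)&=&\sum_{H\subset J}(-1)^{n|H|}\,u^H\,\wt_{t,H}(v)\otimes\iota_H\varepsilon_J\,.
\end{eqnarray*}
The terms belong to the faces $(t,J\setminus j)$ and $(t-\ve_H,J\setminus H)$, respectively. Both maps have degree $-1$. Since the $\iota_j$ anticommute, $\delta^2=0$ and $\delta W+W\delta=0$.

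The \emph{local complex} of a cell is the sum of the spaces attached to the faces which contain its bottom, equipped with $W$. Multiplying the summand for $(t-\ve_H,J\setminus H)$ by $u^H$ identifies the local complex at $\one$ with the one at $u\in(\CC^*)^N$.

\ssnnl{Definition.}\label{weight}
These data form a \emph{weight $\wt$ of multiplicity $m\geq1$} if
\begin{enumerate}
\item $W^2=0$ on every local complex;
\item the local complex of every tile is exact;
\item the local complex of every $(r-1)$-cell has homology of dimension $m$ in degree $0$, and none in other degrees.
\end{enumerate}
For a tile $\mu$ we write $\wt(\mu)\neq0$ for the determinant of its local complex at $u=\one$. The \emph{bi-adjacency complex} is
$$
\KK^\wt(u)\,=\,\bigoplus_{(t,J)\bmod\LL}V_t\otimes\varepsilon_J\,,\qquad d(u)=W-\delta\,.
$$

In the local complex of $\mu=(t,I)$ the summands with $i\in H$ form the local complex of a lower facet, which has Euler characteristic $m$. So \ref{dets}.2 gives
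\begin{equation}\label{eq:local}
\det(\textrm{local complex of $\mu$ at $u$})\,=\,\wt(\mu)\,(u^I)^m\,.
\end{equation}

\ssnnl{Proposition.}\label{perfect}
\textit{Let $\cS$ be perfect. Any non-zero numbers $\wt(\mu)$, one for each tile modulo $\LL$, come from a weight of multiplicity $1$ with $\det\KK^\wt=\pm\det K^\wt$. Here $K^\wt$ is the matrix (\ref{eq:matrix}), with rows for the white and columns for the black vertices modulo $\LL$.}

\proof
Take $V_t=\CC$ in degree $0$ at white vertices, $V_t=\CC$ in degree $1-r$ at black vertices, and $V_t=0$ elsewhere. For a tile $\mu=(t,I)$ put $\wt_{t,I}=\mathrm{sign}(\det B_I)\,\wt(\mu)$. Let all other maps be $0$. An $(r-1)$-cell contains exactly one vertex which is black or white, so the conditions in \ref{weight} hold.

The cells with a given black top form, under $\delta$, the augmented chain complex of the link of that vertex, an $(r-1)$-sphere. Its integral homology is generated by the cycle $\sum\mathrm{sign}(\det B_I)\,\varepsilon_I$, of total degree $1$. These cycles and the white vertices span a subcomplex with differential $K^\wt$. The quotient complex is free and exact over $\ZZ$.
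\qed

\ssnnl{Proposition.}\label{linear}
\textit{Let $\cS$ be any tiling. Every complex $r\times N$-matrix $Y$ with $\det Y_I\neq0$ for all bases $I$ gives a weight of multiplicity $1$, with $\wt(\mu)=\pm\det Y_I$ for $\mu$ of type $I$.}

\proof
View the columns $y_j$ of $Y$ as linear forms in $r$ variables. Fix an integer $k$ with $k\geq|t|$ for all vertices $t$. Let $V_t$ be the space of forms of degree $k-|t|$, with its monomial basis, placed in degree $0$. Let $\wt_{t,\{j\}}$ be multiplication by $y_j$, and let all other maps be $0$.

The local complex of $(t,J)$ is the part of degree $k-|t|+|J|$ of the Koszul complex of the independent forms $y_j$ $(j\in J)$. This gives the conditions in \ref{weight}. As a function of $Y_I$, the determinant $\wt(\mu)$ is a unit on $GL_r$, hence a constant times a power of $\det Y_I$. The exponent is $1$ by (\ref{eq:local}). The constant is $\pm1$ by \ref{dets}.1, applied with $Y_I$ the identity matrix.
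\qed

\medskip
We denote the complex for this weight by $\KK^Y$. The choice $Y=B$ gives the \emph{critical weight}, for which $\wt(\mu)=\pm d_I$ as in \cite{S1}.

\ssnnl{Example.}
For $B=(1,1,-1,-1)$ the periodic path with steps $\ve_1,\ve_2,-\ve_3,-\ve_4$ is a tiling which is not perfect. All $V_t$ in \ref{linear} are $1$-dimensional. The complex $\KK^B$ maps four edges to four vertices and has determinant $\pm(u_1u_2-u_3u_4)$.

\section{The determinant of the bi-adjacency complex and the secondary polytope.}\label{sec:main}

\ssnnl{Blocks.}\label{blocks}
Let $\xi$ be generic. For a cell $\kappa$ let $\kappa^\xi$ be the tile which one enters from the relative interior of $\pi(\kappa)$ by a small move in direction $\xi$. The \emph{$\xi$-block} of a tile $\mu=(t,I)$ consists of the cells with $\kappa^\xi=\mu$. The blocks partition the set of cells. Write $\xi=\sum_{i\in I}\xi_i\vb_i$ and $I^\pm=\{i\in I\,|\,\pm\xi_i>0\}$. Then the block of $\mu$ consists of the faces
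$$
(t-\ve_H,\;I\setminus(H\cup H'))\,,\qquad H\subset I^+,\quad H'\subset I^-.
$$
The components of $d(u)$ between these faces form a complex. They are the terms of $W$ indexed by subsets of $I^+$ and the terms of $\delta$ indexed by elements of $I^-$.

If $I^-=\emptyset$, that is if $\mu\in P_C$ for the cone $C\ni\xi$, this is the local complex of $\mu$. If $I^-\neq\emptyset$, filter the complex by $|H|$ and then by the degree in $V_{t-\ve_H}$. The graded pieces are sums of copies of $(\bigwedge\CC^{I^-},\pm\sum_j\iota_j)$, which is exact over $\ZZ$. So the block is exact with determinant $\pm1$.

Let $d_0(u)$ be the direct sum of the block complexes modulo $\LL$. It is exact on $(\CC^*)^N$. By (\ref{eq:local}) and \ref{slices}.2,
\begin{equation}\label{eq:d0}
\det d_0(u)\,=\,\pm\Big(\prod_{\mu\in P_C}\wt(\mu)\Big)\,u^{m\psi_C}\,.
\end{equation}

\ssnnl{Lemma.}\label{potential}
\textit{Let $\cS$ be monotone and $\xi$ generic. There is a real function $\varphi$ on the cells such that $\varphi(\kappa+\ell)=\varphi(\kappa)+\xi(\ell)$ for $\ell\in\LL$, and such that $\varphi(\kappa')\geq\varphi(\kappa)$ for every face $\kappa'$ of $\kappa$, with equality exactly if both lie in the same $\xi$-block.}

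\proof
Take any function on the tiles with the first property. Its increments are lengths on the arrows of a finite directed graph, whose nodes are the tiles modulo $\LL$. All directed cycles have positive length, and this stays true if every arrow is shortened by a small $\epsilon>0$. Subtracting from the function the minimal shortened length of a path ending at the given node, we obtain $\varphi$ with $\varphi(\mu')\geq\varphi(\mu)+\epsilon$ whenever $\mu\to\mu'$. Put $\varphi(\kappa)=\varphi(\kappa^\xi)$.

A face $\kappa'$ of $\kappa$ is also a face of $\kappa^\xi$. Take a short generic segment in direction $\xi$ which starts inside $\pi(\kappa^\xi)$, very near a relative interior point of $\pi(\kappa')$. It ends inside $\pi(\kappa'^\xi)$. So either $\kappa^\xi=\kappa'^\xi$, or there is a chain from $\kappa^\xi$ to $\kappa'^\xi$.
\qed

\ssnnl{Theorem.}\label{thm:main}
\textit{Let $\LL\subset\ZZ^N$ be as in \ref{notation}, of any rank. Let $\cS$ be a monotone tiling, for instance a de Bruijn tiling. Let $\wt$ be any weight of multiplicity $m$. Then $\KK^\wt(u)$ is generically exact, its determinant is a polynomial in $u_1,\ldots,u_N$, and
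$$
\mathsf{Newton}(\det\KK^\wt)\,=\,m\,\Sigma(\LL)\,.
$$
The vertices are the points $m\psi_C$, and the coefficient of $u^{m\psi_C}$ is $\pm\prod_{\mu\in P_C}\wt(\mu)$.}

\proof
\emph{First step: generic directions.} Take $\omega\in\RR^N$ with $\xi=\pi(\omega)$ generic, and $\varphi$ as in \ref{potential}. The function $\rho(\kappa)=\omega\cdot\mathrm{top}(\kappa)-\varphi(\kappa)$ is $\LL$-invariant. For $T\in\RR$ let $g_T$ multiply the summand of $\kappa$ by $e^{T\rho(\kappa)}$. For $s\in(\CC^*)^N$ write $se^{T\omega}=(s_ie^{T\omega_i})_i$.

In $g_T\,d(se^{T\omega})\,g_T^{-1}$ the component from a cell $\kappa$ to a face $\kappa'$ is that of $d(s)$, multiplied by $e^{T(\varphi(\kappa)-\varphi(\kappa'))}$. Hence
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}g_T\,d(se^{T\omega})\,g_T^{-1}\,=\,d_0(s)\,,
\end{equation}
locally uniformly in $s$. In particular $\KK^\wt$ is generically exact. Since also $g_T\,d_0(se^{T\omega})\,g_T^{-1}=d_0(s)$, property \ref{dets}.2 yields
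\begin{equation}\label{eq:ratio}
\lim_{T\to\infty}\frac{\det d(se^{T\omega})}{\det d_0(se^{T\omega})}\,=\,1\,.
\end{equation}

\emph{Second step: directions on a wall.} Now assume only that $\xi=\pi(\omega)$ is not in the span of $r-2$ Gale vectors. (For $r=1$ this is no condition.) In each basis at most one coefficient of $\xi$ vanishes. Take $\eta$ such that $\xi^\pm=\xi\pm\eta$ are generic, and so small that all non-zero coefficients keep their signs. Let $\varphi$ be the mean of the functions which \ref{potential} gives for $\xi^+$ and $\xi^-$. Then (\ref{eq:limit}) holds again, where $d_0$ now retains the components between cells which lie both in one $\xi^+$-block and in one $\xi^-$-block. We claim that \emph{$d_0(s)$ has homology only in degrees $0$ and $1$}.

Consider the $\xi^+$-block of $\mu=(t,I)$. If no coefficient $\xi_i$ vanishes, it is also a $\xi^-$-block, and it is exact by \ref{blocks}. If $\xi_i=0$, it splits into two halves. The cells whose type contains $i$ lie in the $\xi^-$-block of $\mu$. The others are faces of one facet $\nu$ of type $I\setminus i$, and lie in the $\xi^-$-block of the tile across $\nu$.

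If some $\xi_j$ is negative, both halves are exact, by the filtration in \ref{blocks}. Otherwise the first half is, up to signs, the local complex of $(t,I\setminus i)$ shifted up by one degree, and the second half is the local complex of $\nu$. The claim now follows from \ref{weight}.3.

\emph{Third step: there are no poles.} Write $\det\KK^\wt=f/h$ with coprime Laurent polynomials, and suppose that $h$ is not a monomial. Then its Newton polytope has an edge. The normal cone of this edge has dimension $N-1$, whereas the $\omega$ excluded in the second step lie in finitely many subspaces of codimension at least $2$. So the second step applies to some $\omega$ in the relative interior of this cone.

For a suitable $a\in\RR$ the functions $e^{-Ta}h(se^{T\omega})$ converge to the part of $h(s)$ supported on the edge. This part has at least two terms, so it vanishes at some $s_0\in(\CC^*)^N$. Apply Hurwitz's theorem on a general line through $s_0$. It gives points $s_T\to s_0$ with $h(s_Te^{T\omega})=0$. By (\ref{eq:limit}), the second step and semicontinuity, $\KK^\wt(s_Te^{T\omega})$ has homology only in degrees $0$ and $1$ for large $T$. By \ref{dets}.4 the function $f/h$ is then regular at a zero of $h$. This contradicts coprimality.

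Thus $\det\KK^\wt$ is a Laurent polynomial. By (\ref{eq:ratio}) its leading form in direction $\omega$ is the monomial (\ref{eq:d0}) whenever $\pi(\omega)\in C$ is generic. Such $\omega$ are dense. So these monomials are exactly the terms at the vertices of the Newton polytope. Their exponents are non-negative, hence the determinant is a polynomial.
\qed

\medskip
By \ref{monotone} and \ref{perfect}, the case $r=2$, $m=1$, $\cS$ perfect contains Theorem 9.3 of \cite{S1}.

\section{The critical weight and the principal $\cA$-determinant.}\label{sec:critical}

\ssnnl{}\label{chow}
In this section $\ZZ^N/\LL$ is torsion free. Let $A:\ZZ^N\to\ZZ^N/\LL\simeq\ZZ^{N-r}$ be the quotient map, $\va_i=A\ve_i$ and $\cA=(\va_1,\ldots,\va_N)$. The toric variety $X_\cA\subset\PP^{N-1}$ has codimension $r$ and degree $\vol$. Its \emph{Chow form} $R(Y)$ is a polynomial of degree $r\cdot\vol$ in the entries of an $r\times N$-matrix $Y$. It is irreducible over $\CC$ and has coprime integer coefficients. For $Y$ of rank $r$ it vanishes exactly if the projectivized row space of $Y$ meets $X_\cA$. In these terms the definition of the principal $\cA$-determinant reads
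\begin{equation}\label{eq:EA}
E_\cA(u)\,=\,\pm(u_1\cdots u_N)^{\vol}\,R(B\,\mathrm{diag}(u)^{-1})\,;
\end{equation}
see \cite{gkz2} Chapters 3, 8 and 10, and compare \cite{DS} \S3.

\ssnnl{Theorem.}\label{thm:chow}
\textit{For every tiling, monotone or not, and every $Y$ as in \ref{linear} one has $\det\KK^Y(u)=\pm R(Y\mathrm{diag}(u))$. In particular the critical weight satisfies}
$$
(u_1\cdots u_N)^{\vol}\,\det\KK^B(u_1^{-1},\ldots,u_N^{-1})\,=\,\pm E_\cA(u)\,.
$$

\proof
The complex $\KK^Y$ makes sense for every matrix $Y$, and $\KK^Y(u)=\KK^{Y\mathrm{diag}(u)}(\one)$. We compute $D(Y)=\det\KK^Y(\one)$.

Work over any algebraically closed field. Let $F$ be the complex of free modules over the polynomial ring in $x_1,\ldots,x_N$ with one generator of multidegree $t$ for every cell $(t,J)$ of $\cS$. Its differential is the cubical boundary, with each lower facet $(t-\ve_j,J\setminus j)$ multiplied by $x_j$. The part of multidegree $p$ is the chain complex of $\cS\cap\{z\leq p\}$. By \ref{slices}.3, $F$ resolves the module $M$ generated by the Laurent monomials $x^t$, with $t$ a vertex.

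The group $\LL$ acts freely on the multidegrees, so $F/\LL$ is a finite free resolution of $M/\LL$. The latter module lies in the group algebra of $\ZZ^N/\LL$ and is therefore supported on the cone over $X_\cA$.

Let $Y$ have rank $r$ and let its row space miss $X_\cA$. Substituting $x_j=y_j$ in $F/\LL$ and twisting by $k$ gives an exact complex on $\PP^{r-1}$. Its terms are sums of line bundles $\mathcal{O}(k-|t|)$, which have no higher cohomology. So the complex of global sections, which is $\KK^Y(\one)$, is exact.

The matrices of rank less than $r$ form a set of codimension at least $2$. Hence $D=cR^a$ with $c\in\mathbb{Q}^*$ and $a\in\ZZ$. Since the complex is generically exact in every characteristic, $c=\pm1$.

Multiplying the summand of $(t,J)$ by $s^{-|t|}$ conjugates $d(\one)$ to $d(s\one)$, and also $d_0(\one)$ to $d_0(s\one)$. Here $d_0$ is the sum of blocks from \ref{blocks}, whose definition does not need monotonicity. By \ref{dets}.2 and (\ref{eq:d0}), $D$ is homogeneous of degree $|\psi_C|=r\cdot\vol$. So $a=1$.

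Finally let $Y$ be as in \ref{linear}. Theorem \ref{thm:main}, applied to a de Bruijn tiling, shows that $R(Y\mathrm{diag}(u))$ is not identically zero. So for every tiling $\KK^Y(u)$ is generically exact, and the identity $D=\pm R$ can be specialized.
\qed

\section{Perfect tilings in rank $2$.}\label{sec:algorithm}

\ssnnl{}\label{gulotta}
Let $r=2$. \emph{Then a perfect tiling exists.} This follows from Gulotta's theorem (\cite{G} \S6; see also \cite{S3}). It says that primitive homology classes on the $2$-torus, which span over $\mathbb{Q}$ and have sum $0$, can be represented by oriented curves with two properties. Any two of the curves cross with the same sign at all their crossings. At every crossing one adjacent region has a positively oriented boundary and the opposite region has a negatively oriented boundary.

To apply this on $\LL_\RR/\LL$, split each $\vb_i$ into equal primitive vectors. Send each region in the universal cover to the point of $\ZZ^N$ whose $i$-th coordinate counts, with signs, the curves for $\vb_i$ crossed on the way from a base point. This maps the dual square complex to $\RR^N$. By the first property $\pi$ preserves the orientation of every square. Having degree $1$ modulo $\LL$, it is a homeomorphism. By the second property the tiling is perfect.

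\ssnnl{}
The algorithm of \cite{S1} \S6 proceeds differently. It starts from a de Bruijn tiling and applies \emph{elementary transformations} in all possible ways. Such a transformation replaces three tiles which form half the boundary of a $3$-cube by the other half, $\LL$-periodically. (In \cite{S1} this is phrased in terms of vertex sets. By \ref{slices}.1, a unit segment or square with all its vertices in $\cS$ lies in $\cS$, so the two descriptions agree.) Remark 6.10 of \cite{S1} asks whether a perfect tiling is always reached.

\ssnnl{Theorem.}\label{thm:algorithm}
\textit{\begin{enumerate}
\item If no two Gale vectors are linearly dependent, any two tilings are connected by elementary transformations. So from every starting point the algorithm finds all perfect tilings, and there is at least one.
\item For $\LL=\ZZ(5,13,-7,-11,0,0)\oplus\ZZ(0,0,0,0,1,-1)$ the algorithm finds no perfect tiling, whatever the starting point.
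\end{enumerate}}

\proof
For 1 we adapt to the torus the familiar method of deleting one direction from a rhombus tiling (cf. \cite{K,DD}). We drop the condition $\LL\perp\one$ and use induction on $N$. For $N=2$ the only tiling is $\RR^2$. Let $N>2$ and $\xi=\vb_N$.

Let $\cS'$ be a tiling for $\vb_1,\ldots,\vb_{N-1}$. Call an integer function $h$ on its tiles \emph{admissible} if $h(\mu+\ell)=h(\mu)+\ell_N$, and $h(\mu)\leq h(\mu')$ whenever $\mu\to\mu'$. Lift each tile $\mu$ to the level $z_N=h(\mu)$ and join adjacent tiles by vertical walls. Over each line parallel to $\vb_N$ this gives the completed graph of a non-decreasing step function, which $\pi$ maps bijectively onto that line. So the result is a tiling $\cS(\cS',h)$.

Every tiling $\cS$ arises in this way. Indeed, let $z$ move as in \ref{slices}.1 with $i=N$. Then $\pi(z)-z_N\vb_N$ runs monotonically along a line, and pauses exactly when only $z_N$ changes. It covers the whole line because $\ve_N\notin\LL_\RR$. So forgetting $z_N$ gives a tiling $\cS'$, and $h=z_N$ is admissible.

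Next, for fixed $\cS'$ all tilings $\cS(\cS',h)$ are connected. The maximum of two admissible functions is admissible, so it suffices to connect $h\leq h'$ with $h\neq h'$. Start at a tile with $h<h'$ and follow arrows along which $h$ is constant. The inequality $h<h'$ persists. By \ref{monotone} we never return to a translate of an earlier tile. So we stop at a tile $\mu$ from which $h$ increases along both outgoing arrows. Raising $h$ by $1$ on $\mu+\LL$ is an elementary transformation, and brings $h$ closer to $h'$.

It remains to lift an elementary transformation of $\cS'$. Merge its three tiles into one hexagon, $\LL$-periodically. The computation with centres in the proof of \ref{monotone} applies to hexagons as well. With $\omega$ as there, $h=\lfloor\omega\cdot\mathrm{centre}\rfloor$ is admissible before and after the transformation, and is constant on the hexagon. So the transformation lifts to $\cS(\cS',h)$. Together with \ref{gulotta} this proves 1.

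In 2 the grid lines have only two directions. So every vertex of a de Bruijn tiling has four neighbours, and no elementary transformation is possible. The heights of the vertices are the values of $f(s_1)+g(s_2)$, where $g$ is not constant and
$$
f(s)\,=\,\sum_{i=1}^4\lfloor k_is+\lambda_i\rfloor\,,\qquad (k_i)=(5,13,-7,-11)\,.
$$
Up to a constant, $-f$ is the sum of the fractional parts of the $k_is+\lambda_i$. On $\RR/\ZZ$ each of these has variance $\frac1{12}$. The $k_i$ are pairwise coprime, so the Fourier series bound the covariances in absolute value by $1/(12|k_ik_j|)$. Thus $f$ has variance at least $\frac13-\frac1{35}>\frac14$, and it is not confined to two consecutive integers. Hence there are at least four heights.
\qed

\ssnnl{Remark.}
The Pl\"ucker coordinates of the lattice in 2 are coprime, so it is the only lattice for its quiver (\cite{S1} Theorem 2.10). Forsg\aa rd \cite{Fo} gave pentagons for which no de Bruijn tiling is perfect, and concluded that the algorithm fails for them. His argument concerns straight grids only. These pentagons have no parallel sides, so by 1 the elementary transformations do reach a perfect tiling.

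\section{Critical weights and the hypergeometric system.}

\ssnnl{}\label{families}
Let $\ZZ^N/\LL$ be torsion free, $\vc\in\CC^{N-r}$ and $\theta_j=u_j\,\partial/\partial u_j$. A \emph{contiguous family} with parameter $\vc$ is a family of holomorphic functions $\Phi_v$ $(v\in\ZZ^N/\LL)$ on a ball in $(\CC^*)^N$ with
$$
\frac{\partial\Phi_v}{\partial u_j}=\Phi_{v-\ve_j}\,,\qquad\sum_j\va_j\,\theta_j\Phi_v=(\vc+Av)\,\Phi_v\,.
$$
Each $\Phi_v$ solves the GKZ system with parameter $\vc+Av$.

The parameter is \emph{non-resonant} if $\vc+\ZZ^{N-r}$ meets the complex span of no facet of the cone over $\cA$. We use two known facts for this case. Outside $E_\cA=0$ the local solution space of the GKZ system has dimension $\vol$ \cite{Ad}. The maps $\partial/\partial u_j$ are isomorphisms between the solution spaces for neighbouring parameters \cite{Be}. Hence $\Phi\mapsto\Phi_v$ identifies contiguous families with solutions, for each $v$.

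\ssnnl{}
For a tile $\mu=(t,I)$ the vectors $\va_j$ $(j\notin I)$ are a basis of $\CC^{N-r}$. Define $x(\mu)\in\CC^N$ by
$$
\vc+At\,=\,\sum_{j\notin I}x_j(\mu)\,\va_j\,,\qquad x_i(\mu)=0\quad(i\in I)\,.
$$
The vector with coordinates $(\theta_j-x_j(\mu))\Phi_t$ lies in $\LL_\CC$. So it satisfies the linear relations $\vb_j=\sum_{i\in I}\beta_{ij}\vb_i$ between the Gale vectors. Since $\theta_i\Phi_t=u_i\Phi_{t-\ve_i}$, this gives
\begin{equation}\label{eq:flux}
\frac{d_I}{u^I}\,\big(\theta_j-x_j(\mu)\big)\Phi_t\;=\;\sum_{i\in I}d_I\beta_{ij}\,\frac{\Phi_{t-\ve_i}}{u^{I\setminus i}}\,.
\end{equation}
The number $d_I\beta_{ij}$ is the flux of the constant vector field $\vb_j$ into $\pi(\mu)$ through the lower facet of type $I\setminus i$. It is also the flux out through the upper facet.

\ssnnl{Theorem.}\label{thm:pairing}
\textit{Let $\cS$ be any tiling, in any rank. Let $\Phi$ and $\Psi$ be contiguous families with parameters $\vc$ and $-\vc-A\one$. Then
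$$
\langle\Phi,\Psi\rangle\,=\,\sum_{\textrm{tiles }(t,I)\bmod\LL}(-1)^{|t-\ve_I|}\;d_I\,u^{I^c}\,\Phi_t\,\Psi_{\ve_I-t}
$$
does not depend on $u$. For generic $\vc$ this pairing is non-degenerate.}

\proof
For a cell $\kappa$ with type $J$, top $t$ and bottom $v$ put $Q(\kappa)=(-1)^{|v|}u^{J^c}\Phi_t\Psi_{-v}$. For a tile $\mu$, Equation (\ref{eq:flux}) holds also for $\Psi_{-v}$, with $-x(\mu)-\ve_{I^c}$ in place of $x(\mu)$. The Leibniz rule then gives
$$
d_I\,\theta_jQ(\mu)\,=\,\sum_{\textrm{facets }\nu\textrm{ of }\mu}(\textrm{flux of $\vb_j$ into $\mu$ through $\nu$})\;Q(\nu)\,.
$$
In the sum over all tiles modulo $\LL$ each facet occurs twice, with opposite fluxes. So $\langle\Phi,\Psi\rangle$ is constant.

Fix a cone $C$ and let $\vc$ be generic. By \cite{gkz1} a basis of solutions, on a common domain of convergence, is given by the series
$$
\Phi^\gamma_v\,=\,\sum_{\ell\in\LL}\;\prod_j\frac{u_j^{\gamma_j+v_j+\ell_j}}{\Gamma(\gamma_j+v_j+\ell_j+1)}\,.
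$$
Here $\gamma$ runs modulo $\LL$ through the solutions of $A\gamma=\vc$ whose coordinates are integers on some $I\in L_C$. The other coordinates are not integers.

The series for $\langle\Phi^\gamma,\Phi^{-\gamma'-\one}\rangle$ has its exponents in $\gamma-\gamma'+\LL$. Being constant, it vanishes unless $\gamma\equiv\gamma'$. For $\gamma=\gamma'$ its constant term is the sum over all tiles of $\cS$, with type $J$, top $t$ and bottom $v$, of
$$
(-1)^{|v|}\,d_J\,\Big/\prod_j\Gamma(\gamma_j+t_j+1)\,\Gamma(-\gamma_j-v_j)\,.
$$
A non-zero term requires $v_i<-\gamma_i\leq t_i$ for all $i\in I$. By \ref{slices}.2 exactly one tile qualifies. It contributes $\pm d_I\prod_{j\notin I}\frac{\sin\pi\gamma_j}{\pi}\neq0$.
\qed

\ssnnl{Theorem.}\label{thm:pfaff}
\textit{Let $r=2$ and let $\cS$ be a perfect tiling, which exists by \ref{gulotta}. Form the matrices (\ref{eq:matrix}) with
$$
\crit(\mu)=d_{I(\mu)}\,,\qquad\wt_j(\mu)=d_{I(\mu)}\,x_j(\mu)\,.
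$$
For every contiguous family the column vector $\Phi=(\Phi_t)$, indexed by the black vertices modulo $\LL$, satisfies
\begin{equation}\label{eq:pfaff}
K^\crit(u^{-1})\;\theta_j\Phi\;=\;K^{\wt_j}(u^{-1})\;\Phi\qquad(j=1,\ldots,N)\,.
\end{equation}
This system has size $\vol$ and has no singularities in $(\CC^*)^N$ outside $E_\cA=0$. It is integrable for every $\vc$. For non-resonant $\vc$ it is equivalent to the GKZ system.}

\proof
Sum (\ref{eq:flux}) over the tiles with a given white bottom $w$. Since $\cS$ is perfect, each of their lower facets is shared by two of them. So the right-hand sides cancel, and we obtain row $w$ of (\ref{eq:pfaff}).

The matrix $K^\crit$ has size $\vol$ (\cite{S1} Corollary 7.3). By \cite{S2}, $\det K^\crit(u^{-1})$ is $E_\cA$ times a monomial. So outside $E_\cA=0$ the system can be solved for the derivatives, and has at most $\vol$ independent local solutions. For non-resonant $\vc$ the GKZ system supplies $\vol$ of them, by \ref{families}. This proves the equivalence, and integrability for these $\vc$. The integrability conditions are polynomial in $\vc$, so they hold for all $\vc$.
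\qed

\ssnnl{Example.}
For the cubic $u_1+u_3x+u_4x^2+u_2x^3$ the graph in \cite{S1} Example 10.7 has three black vertices. They carry functions $\Phi_-,\Phi_0,\Phi_+$ with parameters $(\alpha,\beta-1)$, $(\alpha,\beta)$, $(\alpha,\beta+1)$. One white vertex is joined to them by tiles of types $\{1,3\}$, $\{1,4\}$, $\{3,4\}$, with critical weights $1,2,3$. For $j=1$ its row in (\ref{eq:pfaff}) reads
$$
u_4\,\theta_1\Phi_-\,+\,2u_3\,\theta_1\Phi_0\,+\,3u_1\,\theta_1\Phi_+\;=\;(3\alpha-\beta-1)\,u_1\Phi_+\,.
$$

\begin{thebibliography}{99}

\bibitem{Ad} Adolphson, A., \textit{Hypergeometric functions and rings generated by monomials}, Duke Math. J. 73 (1994).

\bibitem{BS} Bayer, D., B. Sturmfels, \textit{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998).

\bibitem{BCSY} Berkesch, C., L. Cranton Heller, G.G. Smith, J. Yang, \textit{Cellular free resolutions for normalizations of toric ideals}, arXiv:2512.17871.

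\bibitem{Be} Beukers, F., \textit{Irreducibility of A-hypergeometric systems}, Indag. Math. 21 (2011).

\bibitem{BH} Borisov, L., Z. Han, \textit{On hypergeometric duality conjecture}, Adv. Math. 442 (2024).

\bibitem{dB} de Bruijn, N.G., \textit{Dualization of multigrids}, J. Physique Colloq. 47, C3 (1986).

\bibitem{DD} Desoutter, V., N. Destainville, \textit{Flip dynamics in three-dimensional random tilings}, arXiv:cond-mat/0406728.

\bibitem{DS} Dickenstein, A., B. Sturmfels, \textit{Elimination theory in codimension two}, J. Symbolic Comput. 34 (2002).

\bibitem{Fm} Forman, R., \textit{Combinatorial vector fields and dynamical systems}, Math. Z. 228 (1998).

\bibitem{Fo} Forsg\aa rd, J., \textit{On dimer models and coamoebas}, arXiv:1602.01826.

\bibitem{gkz1} Gelfand, I.M., A.V. Zelevinsky, M.M. Kapranov, \textit{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. 23 (1989).

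\bibitem{gkz2} Gelfand, I.M., M.M. Kapranov, A.V. Zelevinsky, \textit{Discriminants, Resultants and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{G} Gulotta, D.R., \textit{Properly ordered dimers, R-charges, and an efficient inverse algorithm}, arXiv:0807.3012.

\bibitem{HHL} Hanlon, A., J. Hicks, O. Lazarev, \textit{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi 12 (2024).

\bibitem{K} Kenyon, R., \textit{Tiling a polygon with parallelograms}, Algorithmica 9 (1993).

\bibitem{S1} Stienstra, J., \textit{Hypergeometric systems in two variables, quivers, dimers and dessins d'enfants}, arXiv:0711.0464.

\bibitem{S2} Stienstra, J., \textit{Chow forms, Chow quotients and quivers with superpotential}, arXiv:0803.3908.

\bibitem{S3} Stienstra, J., \textit{Computation of principal $\cA$-determinants through dimer dynamics}, arXiv:0901.3681.

\bibitem{TWZ} Treumann, D., H. Williams, E. Zaslow, \textit{Kasteleyn operators from mirror symmetry}, arXiv:1810.05985.

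\end{thebibliography}

\end{document}
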